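\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hfill$\blacksquare$\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}

\begin{document}
\title{\Large Ramsey upper densities of uniform loose paths, $\ell$-paths and expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corsten, DeBiasio, Lamaison and Lang [Upper density of monochromatic infinite paths, Adv. Comb. 2019:4] settled a problem of Erd\H{o}s and Galvin by showing that the Ramsey upper density of the infinite path is $(12+\sqrt8)/17$. We solve the corresponding problem for loose paths in every uniformity $k\geq3$. Put $C(s)=2+s(\sqrt s+\sqrt{s+1})^2$. We show that every 2-coloring of the $k$-subsets of $\N$ has a monochromatic infinite loose path of upper density at least $1-1/C(2k-3)$, and that this value cannot be improved. More generally, the Ramsey upper density of the infinite $k$-uniform $\ell$-path is $1-1/C(s)$ with $s=(k-\ell)\lceil k/(k-\ell)\rceil-1$, whenever $k-\ell$ does not divide $k$. We also find the Ramsey upper density of the $k$-uniform expansion of every bounded degree graph that is planar or vertex-transitive and has infinitely many vertices of degree at least two. The proofs need no regularity lemma.
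\end{abstract}

\section{\normalsize Introduction}

For $1\leq\ell<k$ and $d=k-\ell$, the infinite $k$-uniform \emph{$\ell$-path} $\PP^{k,\ell}_\infty$ has vertices $v_1,v_2,\ldots$ and edges $\{v_{id+1},\ldots,v_{id+k}\}$, $i\geq0$. It is called \emph{loose} when $\ell=1$ and \emph{tight} when $\ell=k-1$. The \emph{expansion} $G^+$ of a graph $G$ is the $k$-uniform hypergraph obtained by adding $k-2$ new vertices to each edge, different edges receiving disjoint sets. Thus the loose path is the expansion of the one-way infinite path $P_\infty$. The \emph{upper density} of a set $S\subseteq\N$ is $\limsup_{t\to\infty}|S\cap[t]|/t$, where $[t]=\{1,\ldots,t\}$. For a countably infinite $k$-uniform hypergraph $\HH$, the \emph{Ramsey upper density} $\rho(\HH)$ is the supremum of all $\lambda$ such that every red-blue coloring of the $k$-subsets of $\N$ has a monochromatic copy of $\HH$ whose vertex set has upper density at least $\lambda$.

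This parameter is an infinite counterpart of the Ramsey number. Gerencs\'er and Gy\'arf\'as \cite{GG} showed that a 2-colored complete graph on $n$ vertices has a monochromatic path on at least $2n/3$ vertices. In the infinite setting, the path partition theorem of Rado \cite{Rado} gives $\rho(P_\infty)\geq1/2$, and Erd\H{o}s and Galvin \cite{EG} proved that $2/3\leq\rho(P_\infty)\leq8/9$. The lower bound was raised by DeBiasio and McKenney \cite{DM} and by Lo, Sanhueza-Matamala and Wang \cite{LSW}. Corsten, DeBiasio, Lamaison and Lang then found the exact value with the help of the Regularity Lemma.

\begin{theorem}[\cite{CDLL}]\label{graph}
$\rho(P_\infty)=(12+\sqrt8)/17$.
\end{theorem}

Lamaison \cite{Lam} extended this to all locally finite forests, and to locally finite bipartite graphs whose automorphism group has only infinite orbits. His answer is a function $f$ of the expansion ratio of independent sets. For $s\geq1$ it satisfies $f(1/s)=1-1/C(s)$, where
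\[
C(s)=2+s\big(\sqrt s+\sqrt{s+1}\big)^2 .
\]
Further results on graphs can be found in \cite{CDM}.

In finite hypergraphs, the asymptotic analog of the Gerencs\'er--Gy\'arf\'as theorem for loose paths follows from the work of Haxell et al. \cite{Hax} for $k=3$, and of Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} for all $k$. In infinite hypergraphs, Rado's theorem was extended to loose paths by Gy\'arf\'as and S\'ark\"ozy \cite{GS}, and to tight paths by Elekes, Soukup, Soukup and Szentmikl\'ossy \cite{ESSS}. These theorems give $\rho(\PP^{k,\ell}_\infty)\geq1/2$, and we know of no better published bound for $k\geq3$. So the problem of Erd\H{o}s and Galvin takes the following form.

\begin{question}\label{question}
What is $\rho(\PP^{k,\ell}_\infty)$ for $k\geq3$? In particular, what is the Ramsey upper density of the loose path?
\end{question}

We answer Question \ref{question} whenever $k-\ell$ does not divide $k$, by proving that
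\[
\rho(\PP^{k,\ell}_\infty)=1-\frac1{C(s)},\qquad s=(k-\ell)\Big\lceil\frac k{k-\ell}\Big\rceil-1 .
\]
This covers all $\ell<k/2$. For loose paths $s=2k-3$, and for $k=3$ the density is $(74+12\sqrt3)/97\approx0.9772$. When $k-\ell$ divides $k$, as it does for tight paths, we prove only that the right-hand side is an upper bound.

We also obtain a hypergraph version of Lamaison's theorem, in which the graph need not be bipartite. Let $G$ be an infinite graph of bounded degree with no isolated vertices. For a finite set $N\subseteq V(G)$, let $e(N)$ be the number of edges meeting $N$, and let $I(N)$ be the set of vertices outside $N$ whose neighbors all lie in $N$. Put
\[
\sigma(N)=(k-2)e(N)+|I(N)|,\qquad s(G)=\limsup_{n\to\infty}\ \max_{|N|=n}\frac{\sigma(N)}n .
\]
Suppose that $G$ has infinitely many vertices of degree at least two. We show that $\rho(G^+)=1-1/C(s(G))$ if $G$ is planar, and also if all orbits of its automorphism group are infinite.

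Several parts of the argument have predecessors. We color small sets through an ultrafilter as in \cite{ESSS}, and join finite pieces into one infinite copy as in \cite{EG,DM}. The use of K\"onig's theorem followed by an optimization problem comes from \cite{CDLL,Lam}. The new difficulty is that, in a hypergraph, a group of red vertices and a group of blue vertices can each help to cover the other at a reduced rate. We show that whenever this happens, the two groups contain a set that is almost perfectly covered in both colors. Once such sets are put aside, what remains behaves like a graph. Putting aside configurations that serve both colors goes back to Burr, Erd\H{o}s and Spencer \cite{BES}.

Section 2 contains the tools common to both results. Section 3 treats loose paths and $\ell$-paths, and Section 4 treats expansions.

\bigskip
\noindent\textbf{Note:} The upper bounds come from the coloring of \cite{CDLL,Lam}, adapted to hypergraphs. For $s\geq1$, call $\HH$ \emph{$s$-bounded} if there is a constant $c$ such that $|S|\leq s|N|+c$ whenever $S,N\subseteq V(\HH)$ are disjoint and finite and every edge meeting $S$ meets $N$. We claim that in this case $\rho(\HH)\leq1-1/C(s)$.

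Let $Q=s+\sqrt{s^2+s}$. Take two disjoint infinite lists of vertices, called even and odd. The \emph{level} of the $n$th vertex of a list is the least $i\geq0$ that has the parity of the list and satisfies $n\leq Q^i$. Color a $k$-set by the parity of the smallest level in it. Consider a monochromatic copy of $\HH$, and let $i\geq1$ have the parity opposite to its color. An edge of the copy that contains one of the first $\lfloor Q^i\rfloor$ vertices of the list of parity $i$ also contains one of the first $\lfloor Q^{i-1}\rfloor$ vertices of the other list. So the copy uses at most $sQ^{i-1}+c$ of the former vertices.

Put $T_i=Q^i-sQ^{i-1}$. For $\tau\in\N$, define $j\geq1$ by $T_{j-1}<\tau\leq T_j$. Let $V_\tau$ consist of the first $\lfloor\tau+sQ^{i-1}\rfloor$ vertices of the list of parity $i$, for both $i=j$ and $i=j+1$. Since $\tau+sQ^{i-1}\leq Q^i$, every monochromatic copy misses at least $\tau-c-1$ vertices of $V_\tau$. Moreover,
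\[
|V_\tau|\leq2\tau+sQ^{j-1}(1+Q)<\Big(2+\frac{sQ(1+Q)}{Q-s}\Big)\tau=C(s)\tau .
\]
The sets $V_\tau$ increase and exhaust the vertices, so we can identify the vertex set with $\N$ in such a way that each of them is an initial segment. The claim follows.

The path $\PP^{k,\ell}_\infty$ is $(d\lceil k/d\rceil-1)$-bounded. Indeed, assign each vertex to the edge in which it is among the first $d$ vertices. All vertices of $S\cup N$ are assigned to edges meeting $N$, and there are at most $\lceil k/d\rceil|N|$ such edges. Also, $G^+$ is $s$-bounded for every $s>s(G)$. To check this, replace each new vertex in $N$ by an end of its edge, obtaining $N'\subseteq V(G)$. Then $|S|+|N|\leq\sigma(N')+|N'|\leq(s+1)|N|+c$ for a constant $c$. Hence only the lower bounds remain to be proved.

\section{\normalsize Preliminaries}

Fix $k\geq3$, a red-blue coloring of the $k$-subsets of $\N$, and a non-principal ultrafilter $\mathcal U$ on $\N$. We color the smaller nonempty sets in order of decreasing size: $E$ is red if $\{x\notin E:E\cup\{x\}\text{ is red}\}\in\mathcal U$, and blue otherwise. In particular every vertex has a color. The following property, and its blue version, are immediate.

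\begin{itemize}
\item[(F)] If $E_1,\ldots,E_n$ are red sets of size less than $k$, then there are infinitely many $x$ such that all the sets $E_i\cup\{x\}$ are red.
\end{itemize}

A \emph{pair} $(X,Y)$ consists of a finite set $X$ of red vertices and a finite set $Y$ of blue vertices, called its \emph{sides}. The \emph{type} of a nonempty set $E\subseteq X\cup Y$ with $|E|\leq k$ is $(|E\cap X|,|E\cap Y|)$. The pair is \emph{homogeneous} if sets of the same type have the same color. If both sides of a homogeneous pair have size at least $k$, then every type $(i,j)$ with $1\leq i+j\leq k$ gets a color. The type $(1,0)$ is red and the type $(0,1)$ is blue. Applying the product Ramsey theorem once for each type gives the next lemma.

\begin{lemma}[see \cite{GRS}]\label{ramsey}
For every $n$ there is $R(n)$ such that every pair with both sides of size at least $R(n)$ contains a homogeneous pair with both sides of size $n$.
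\end{lemma}

We need an approximate form of K\"onig's theorem in which edges are replaced by pairs of large sets.

\begin{lemma}\label{konig}
For every rational $s\geq1$, every $m\in\N$ and every $\varepsilon>0$ there is $m'$ with the following property. Let $A$ and $B$ be disjoint sets, with $B$ finite. Let $\mathcal F$ be a family of ordered pairs $(X,Y)$ of finite sets $X\subseteq A$, $Y\subseteq B$, closed under taking subsets in each coordinate. Then there are finite sets $N\subseteq A$ and $S\subseteq B$, and vertex-disjoint members $(X_i,Y_i)$ of $\mathcal F$, such that
\begin{itemize}
\item[(i)] no member $(X,Y)$ with $X\subseteq A\setminus N$ and $Y\subseteq S$ has $|X|,|Y|\geq m'$;
\item[(ii)] $|X_i|\geq m$ and $|Y_i|=s|X_i|$ for all $i$, and $(1+\varepsilon)\sum_i|Y_i|\geq s|N|+|B\setminus S|$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $L$ large in terms of $\varepsilon$. Then choose a large integer $h\geq m$ with $sh$ integral, and put $n=(L+1)^2h$ and $m'=sn$. A \emph{block} is a member $(X,Y)$ of $\mathcal F$ with $|X|=n$ and $|Y|=sn$. Let $w(v)=s$ on $A$ and $w(v)=1$ on $B$. For a finite multiset $\mathcal M$ of blocks, let $\lambda(v)$ be the number of its blocks containing $v$, and put
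\[
\Phi(\mathcal M)=sn|\mathcal M|-\sum_vw(v)\sum_{i=1}^{\lambda(v)}\frac{\max(i-L^2,0)}L .
\]
Since $sn|\mathcal M|=\sum_{v\in B}\lambda(v)$ and $B$ is finite, $\Phi$ is bounded above. Its values are multiples of a fixed rational, so some $\mathcal M$ maximizes it. For this $\mathcal M$ put $\pi(v)=\max(\lambda(v)-L^2,0)/L$, and write $\pi(X)$ for the average of $\pi$ on $X$. Neither adding nor removing a block increases $\Phi$. Hence, with $c=1-2/L$,
\begin{equation}\label{prices}
\pi(X)+\pi(Y)\geq c\ \text{ for every block},\qquad \pi(X)+\pi(Y)\leq1\ \text{ for every block of }\mathcal M .
\end{equation}
Summing the second inequality over $\mathcal M$ gives
\[
L^2\sum_vw(v)\pi(v)\leq\sum_vw(v)\lambda(v)\pi(v)\leq sn|\mathcal M| .
\]
Pick $\theta$ uniformly from $(0,c)$, and let $N=\{v\in A:\pi(v)\geq\theta\}$ and $S=\{v\in B:\pi(v)<c-\theta\}$. The first inequality of (\ref{prices}) gives (i). The expectation of $s|N|+|B\setminus S|$ is at most $\sum_vw(v)\pi(v)/c$. So we can fix $\theta$ with
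\[
s|N|+|B\setminus S|\leq\frac{sn|\mathcal M|}{cL^2}.
\]

Now let each vertex with $\lambda(v)>0$ choose one of its $\lambda(v)$ blocks, uniformly and independently. We have $\lambda(v)\leq L^2+L\pi(v)$. By convexity and (\ref{prices}), a block $(X,Y)$ of $\mathcal M$ is chosen in expectation by at least $n/(L^2+L)=(1+1/L)h$ vertices of $X$, and by at least $(1+1/L)sh$ vertices of $Y$. As $h$ is large, Chebyshev's inequality shows that with probability at least $1-1/L$ it is chosen by at least $h$ vertices of $X$ and $sh$ vertices of $Y$. We thus obtain at least $(1-1/L)|\mathcal M|$ disjoint members with $|X_i|=h$ and $|Y_i|=sh$. This gives (ii), because $(1-1/L)cL^2/(L+1)^2\geq1/(1+\varepsilon)$ for large $L$.
\end{proof}

The next lemma plays the part of the optimization lemmas of \cite{CDLL,Lam}. We give a short direct proof.

\begin{lemma}\label{oscillation}
Let $s\geq1$ and $\delta>0$. Suppose that the real numbers $a(t)$ and $b(t)$, defined for all integers $t\geq t_0\geq1$, satisfy $a(t),b(t)\geq\delta t$ and $a(t)+b(t)\leq t$. Suppose also that for all $t,u\geq t_0$,
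\begin{equation}\label{alt}
b(t)\geq\delta t+s\,a(u)\qquad\text{or}\qquad a(u)\geq\delta u+s\,b(t).
\end{equation}
Then $\delta\leq1/C(s)$.
\end{lemma}

\begin{proof}
Let $\mu=\liminf_{t\to\infty}\min(a(t),b(t))/(\delta t)$, so that $1\leq\mu<\infty$. By symmetry, assume that $a(u)/(\delta u)\to\mu$ along a sequence of integers $u\to\infty$. For fixed $t$, the second alternative in (\ref{alt}) holds for all large $u$. For fixed $u$, it fails for all large $t$. So for large $u$ there is a largest $t=t(u)$ for which it holds, and $t(u)\to\infty$. The first alternative holds for $t+1$ and $u$, whence
\[
t+1\geq a(t+1)+b(t+1)\geq a(t+1)+\delta(t+1)+s\,a(u).
\]
Passing to a subsequence, we may assume that the bounded ratios $a(t+1)/(\delta t)$, $b(t)/(\delta t)$ and $a(u)/(\delta t)$ tend to $\alpha$, $\beta$ and $\xi$. Then
\[
\alpha,\beta\geq\mu,\qquad 1/\delta\geq1+\alpha+s\xi,\qquad \xi(1-1/\mu)\geq s\beta .
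\]
Thus $\mu>1$ and $s\xi\geq\kappa\beta$, where $\kappa=s^2\mu/(\mu-1)>1$. Applying (\ref{alt}) to $b(t)$ and $a(t+1)$ gives $\max(\alpha,\beta)\geq1+s\mu$, so $\alpha+\beta\geq1+s\mu+\mu$. With $x=\mu-1$ we get
\begin{align*}
1/\delta&\geq1+(\alpha+\beta)+(\kappa-1)\beta\geq2+s\mu+\kappa\mu\\
&=2+s+2s^2+(s^2+s)x+s^2/x\geq2+s+2s^2+2s\sqrt{s^2+s}=C(s).
\end{align*}
\end{proof}

In each of the next two sections we will designate certain finite subsets of $\N$ as \emph{red tiles} and \emph{blue tiles}. A single vertex will always be a tile of its own color. Fix an integer $K$. A pair $(X,Y)$ has \emph{red rate} $p$ if the following holds for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|Y'|\leq p(|X'|+1)$: there are disjoint red tiles inside $X'\cup Y'$ that cover $Y'$, except possibly for its $K$ largest elements. \emph{Blue rates} are defined by exchanging the colors and the sides. Every pair has rate $0$ in both colors. A rate is inherited by subpairs and implies all smaller rates.

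We say that the tiles are \emph{$s$-efficient} if, for some $K$, every homogeneous pair with both sides of size at least $k$ has a red rate $p\in[0,s]$ and a blue rate $q\in[0,s]$ such that
\[
\max(p,q)=s\qquad\text{or}\qquad pq\geq1 .
\]

\begin{lemma}\label{cover}
Let $s\geq1$ be rational and suppose that the tiles are $s$-efficient. For every $\delta>1/C(s)$ and every $n_0$ there are $t>n_0$ and a finite family of disjoint tiles of one color that avoid $[n_0]$ and cover all but at most $\delta t$ elements of $[t]$.
\end{lemma}

\begin{proof}
Suppose that the statement fails for $\delta$ and $n_0$. Choose $\varepsilon>0$ with $\delta-4\varepsilon>1/C(s)$, and $m\geq k$ with $K\leq\varepsilon m$. Let $m'$ be given by Lemma \ref{konig}.

Call a pair $(X,Y)$ \emph{neutral} if $|X|,|Y|\geq m$ and $X\cup Y$ contains both of the following: disjoint red tiles covering $Y$ except possibly for its $K$ largest elements, and disjoint blue tiles covering $X$ except possibly for its $K$ largest elements. Fix a maximal family of disjoint neutral pairs in $\N\setminus[n_0]$. Let $A$ and $B$ be the sets of red and of blue vertices of $\N\setminus[n_0]$ that lie in none of these pairs.

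Fix an integer $n_1\geq\max(m',s\lceil sm\rceil)$. We claim that every homogeneous pair $(X,Y)$ with $X\subseteq A$, $Y\subseteq B$ and $|X|=|Y|=n_1$ has red rate $s$ or blue rate $s$. Otherwise it has rates $p,q\leq s$ with $pq\geq1$, so $p\geq1/s$. Take $X'\subseteq X$ of size $\lceil sm\rceil$ and $Y'\subseteq Y$ of size $\lfloor p|X'|\rfloor\geq m$. Then $|Y'|\leq p|X'|$ and $|X'|<(|Y'|+1)/p\leq q(|Y'|+1)$. So $(X',Y')$ is neutral, against the maximality of the family.

Let $t$ be large. Apply Lemma \ref{konig} to $A$, $B\cap[t]$ and the pairs of red rate $s$ between these sets. We obtain $N_t\subseteq A$, $S_t\subseteq B\cap[t]$ and pairs $(X_i,Y_i)$. Take the red tiles supplied by the pairs $(X_i,Y_i)$ and by the neutral pairs that meet $[t]$. Add as a tile every red vertex of $[t]\setminus[n_0]$ that is still uncovered. The uncovered elements of $[t]$ are of three kinds.
\begin{itemize}
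\item Elements of $[n_0]$. There are at most $\varepsilon t$ of these.
\item Elements of the blue side $Y$ of a neutral pair or of some $(X_i,Y_i)$. They are among the $K\leq\varepsilon|Y|$ largest elements of $Y$, so at most $\varepsilon|Y\cap[t]|$ of them lie in $[t]$. In total there are at most $\varepsilon t$ of these.
\item Elements of $B\cap[t]$ outside $\bigcup_iY_i$. By (ii) and $\sum_i|Y_i|\leq t$, there are at most $|S_t|-s|N_t|+\varepsilon t$ of these.
\end{itemize}
More than $\delta t$ elements are uncovered, so $|S_t|-s|N_t|>(\delta-3\varepsilon)t$. In the same way, for each large $u$ the blue tiles give $S'_u\subseteq A\cap[u]$ and $N'_u\subseteq B$ with $|S'_u|-s|N'_u|>(\delta-3\varepsilon)u$.

By (i), a subpair of $(S'_u\setminus N_t,\ S_t\setminus N'_u)$ with both sides of size $n_1$ has neither red rate $s$ nor blue rate $s$. By the claim, no such subpair is homogeneous. Lemma \ref{ramsey} now gives
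\[
|N_t|\geq|S'_u|-R(n_1)\qquad\text{or}\qquad|N'_u|\geq|S_t|-R(n_1).
\]
For large $t_0$, the numbers $a(u)=|S'_u|$ and $b(t)=|S_t|$ therefore satisfy the hypotheses of Lemma \ref{oscillation} with $\delta-4\varepsilon$ in place of $\delta$. This contradicts the choice of $\varepsilon$.
\end{proof}

\section{\normalsize Ramsey upper density of loose paths and $\ell$-paths}

Throughout this section $d=k-\ell$ does not divide $k$. Write $k=gd+d'$ with $g\geq1$ and $1\leq d'<d$, and put $s=d(g+1)-1$. Observe that $k\geq2g+1$.

The \emph{windows} of a sequence of length $k+nd$, $n\geq0$, are its $n+1$ blocks of $k$ consecutive entries starting at the positions $1,d+1,\ldots,nd+1$. A \emph{word} is such a sequence whose entries are stars and distinct positive integers. It is \emph{red} if the integers in each window form a nonempty red set. A \emph{red tile} is the set of integers of a red word whose first and last windows contain exactly one integer each. Blue words and tiles are defined likewise.

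A \emph{template} is a sequence of length $k+nd$ over the letters $\la,\lb,*$. A window with $i$ letters $\la$ and $j$ letters $\lb$ has \emph{type} $(i,j)$. Two types are \emph{adjacent} if their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. We prepare the main theorem with four lemmas. The first reflects a flexibility of $\ell$-paths with $d\nmid k$ that was exploited for Hamilton cycles by K\"uhn, Mycroft and Osthus \cite{KMO}.

\begin{lemma}\label{connect}
Let $\tau_0,\ldots,\tau_n$, $n\geq0$, be types such that consecutive ones are adjacent. For any two strings of $k$ letters, of types $\tau_0$ and $\tau_n$, there is a template of length at least $2k$ that begins with the first, ends with the second, and has only windows of types $\tau_0,\ldots,\tau_n$.
\end{lemma}

\begin{proof}
Extend a template by appending the first $d$ letters of its last window, in any order. The new last window arises from the old one by permuting the first $d$ places and then shifting cyclically by $d$. Compositions of these moves form a group of permutations of $\mathbb Z_k$. This group contains the shift by $d$ and all permutations of $\{1,\ldots,d\}$. So it contains all permutations of the cyclic interval $\{x+1,\ldots,x+d\}$ for every multiple $x$ of $\gcd(k,d)$. Since $\gcd(k,d)<d$, it contains all transpositions of consecutive places. Hence we can rearrange the last window arbitrarily without changing the type along the way.

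To pass to an adjacent type, one letter must be changed. Bring it to the first place, and then append the first $d$ letters with this change made. After reaching $\tau_n$, rearrange once more to get the second string. Finally, $k$ further shifts restore this string and make the template long enough.
\end{proof}

Next we label the positions $1,2,\ldots$. The positions congruent to one of $1,\ldots,d'$ modulo $d$ are labeled cyclically with $d'(g+1)$ \emph{light} labels. The others are labeled cyclically with $(d-d')g$ \emph{heavy} labels. Every window then contains each of the $k$ labels exactly once. Among any $W=dg(g+1)$ consecutive positions, each light label occurs $g$ times and each heavy label occurs $g+1$ times. We call these numbers the \emph{weights} of the labels. There are at least $g+1$ light labels and at least $g$ heavy labels.

Let $w_i^+$ and $w_i^-$ be the largest and the smallest total weight of $i$ labels. Note that $w^+_{k-1}/w^-_1=(W-g)/g=s$. A ratio with positive numerator and zero denominator is read as $\infty$.

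\begin{lemma}\label{weights}
If $i,j\geq1$ and $i+j\leq k$, then $(k+1)(jw_i^+-iw_j^-)\geq w_i^++w_j^-$.
\end{lemma}

\begin{proof}
Write $w_i^+=gi+\alpha$ and $w_j^-=gj+\beta$, where $\alpha$ and $\beta$ count heavy labels. The left-hand side is $(k+1)(j\alpha-i\beta)$.

\smallskip
\noindent\textbf{Case 1.} $\beta>0$.

The $j$ lightest labels include all the light ones. So $j-\beta\geq g+1$ and $\alpha=i$. The left-hand side is at least $(k+1)(g+1)$, while the right-hand side is at most $k(g+1)$.

\smallskip
\noindent\textbf{Case 2.} $\beta=0$.

It is enough to show that $kj\alpha\geq g(i+j)$. If $\alpha\geq g$, this follows from $k\geq i+j$. Otherwise $\alpha=i$, and it follows from $k\geq2g$ and $2ij\geq i+j$.
\end{proof}

Consider a homogeneous pair with both sides of size at least $k$. A type is \emph{red-linked} if it is joined to $(1,0)$ by a sequence of red types in which consecutive ones are adjacent. It is \emph{blue-linked} if it is joined to $(0,1)$ by such a sequence of blue types.

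\begin{lemma}\label{rate}
There is $K$, depending only on $k$, such that a pair with a red-linked type $(i,j)$ has red rate $\min(s,w_j^+/w_i^-)$, and a pair with a blue-linked type $(i,j)$ has blue rate $\min(s,w_i^+/w_j^-)$.
\end{lemma}

\begin{proof}
By symmetry we treat red only, and we may assume that $j\geq1$. Put $p=\min(s,w_j^+/w_i^-)$. For $n\geq0$, form a template of length $k+nW$ by writing $\la$ on $i$ lightest labels, $\lb$ on $j$ other labels that are heaviest, and $*$ elsewhere. All its windows have type $(i,j)$. By Lemma \ref{connect}, we can extend it at both ends through windows of red types so that the first and last windows have type $(1,0)$. Only finitely many extensions are needed, as $n$ and the pair vary. So for some $K_0=K_0(k)$, the result has at most $nw_i^-+K_0$ letters $\la$, and between $nw_j^+$ and $nw_j^++K_0$ letters $\lb$.

Put $K_1=s(K_0+1)$ and $K=K_1+W$. Let $(X',Y')$ be a subpair with $|Y'|\leq p(|X'|+1)$. If $|Y'|\leq K$, there is nothing to cover. Otherwise take $n=\lfloor(|Y'|-K_1)/w_j^+\rfloor$. The number of letters $\lb$ is between $|Y'|-K$ and $|Y'|$. The number of letters $\la$ is at most $(|Y'|-K_1)/p+K_0\leq|X'|$. Replace the letters $\la$ by distinct elements of $X'$, and the letters $\lb$ by the smallest elements of $Y'$. By homogeneity we obtain a red word, and its integers form the required tile.
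\end{proof}

The following lemma is the heart of the proof. It traces the boundary between the red and the blue types, much as in the game of Hex \cite{Gale}, and then uses rational approximation.

\begin{lemma}\label{efficient}
The tiles of this section are $s$-efficient.
\end{lemma}

\begin{proof}
Fix a homogeneous pair with both sides of size at least $k$. Let $p$ be the maximum of $w_j^+/w_i^-$ over the red-linked types $(i,j)$. Let $q$ be the maximum of $w_i^+/w_j^-$ over the blue-linked types. By Lemma \ref{rate}, it suffices to derive a contradiction from $p,q<s$ and $pq<1$.

Choose an irrational $r>0$ with $p<r$ and $q<1/r$, and put $x=1/(1+r)$. The average of the largest weights is never less than the average of the smallest ones. Hence
\begin{align}
\frac i{i+j}\geq\frac{w_i^-}{w_i^-+w_j^+}>x&\qquad\text{if $(i,j)$ is red-linked,}\label{red}\\
\frac i{i+j}\leq\frac{w_i^+}{w_i^++w_j^-}<x&\qquad\text{if $(i,j)$ is blue-linked.}\label{blue}
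\end{align}
A type adjacent both to a red-linked type and to a blue-linked type is linked in its own color. By (\ref{red}) and (\ref{blue}), such a type $(i,j)$ is red-linked if $i>x(i+j)$, and blue-linked otherwise.

We claim that for every $h\in[k]$,
\begin{equation}\label{ray}
(\lceil xh\rceil,\,h-\lceil xh\rceil)\text{ is red-linked}\quad\text{and}\quad(\lfloor xh\rfloor,\,h-\lfloor xh\rfloor)\text{ is blue-linked.}
\end{equation}
This is clear for $h=1$. Suppose that it holds for some $h<k$, and write the two types as $(i+1,j)$ and $(i,j+1)$, where $i=\lfloor xh\rfloor$. The type $(i+1,j+1)$ is adjacent to both.

If $i+1>x(h+1)$, then $(i+1,j+1)$ is red-linked. The type $(i,j+2)$ is adjacent to it and to $(i,j+1)$, and $i<x(h+1)$. So $(i,j+2)$ is blue-linked. If $i+1<x(h+1)$, then $(i+1,j+1)$ is blue-linked. The type $(i+2,j)$ is adjacent to it and to $(i+1,j)$, and $i+2>x(h+1)$. So $(i+2,j)$ is red-linked. In both cases (\ref{ray}) holds for $h+1$.

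By Dirichlet's approximation theorem, there are $h\in[k]$ and an integer $i$ with $|xh-i|\leq1/(k+1)$. Put $j=h-i$. Exchanging the colors swaps $i$ with $j$ and $x$ with $1-x$, so we may assume that $i<xh$. Then $i=\lfloor xh\rfloor$ and $j\geq1$, and $(i,j)$ is blue-linked by (\ref{ray}).

\smallskip
\noindent\textbf{Case 1.} $i=0$.

Here $x\leq1/(k+1)$. By (\ref{ray}) with $h=k$, the type $(1,k-1)$ is red-linked. Thus $p\geq w^+_{k-1}/w^-_1=s$, a contradiction.

\smallskip
\noindent\textbf{Case 2.} $i\geq1$.

By (\ref{blue}) and Lemma \ref{weights},
\[
x>\frac{w_i^+}{w_i^++w_j^-}=\frac ih+\frac{jw_i^+-iw_j^-}{h(w_i^++w_j^-)}\geq\frac ih+\frac1{h(k+1)}\geq x,
\]
which is again a contradiction.
\end{proof}

We can now answer Question \ref{question} for all the paths of this section.

\begin{theorem}\label{paths}
Let $1\leq\ell<k$, suppose that $k-\ell$ does not divide $k$, and put $s=(k-\ell)\lceil k/(k-\ell)\rceil-1$. Then
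\[
\rho(\PP^{k,\ell}_\infty)=1-\frac1{2+s(\sqrt s+\sqrt{s+1})^2}.
\]
In particular, for every $k\geq3$ the loose path has Ramsey upper density $1-1/C(2k-3)$.
\end{theorem}

\begin{proof}
The upper bound is in the Note. By Lemmas \ref{cover} and \ref{efficient}, for every $n$ there are $t_n>n$ and a finite family $\mathcal T_n$ of disjoint tiles of one color that avoid $[n]$ and cover at least $(1-1/C(s)-1/n)t_n$ elements of $[t_n]$. We may assume that infinitely many of these families are red. Every red tile contains a red vertex, so there are infinitely many red vertices.

We build a red word in stages. After each stage, its last window will contain exactly one integer. Begin with one red vertex and $k-1$ stars. At each stage, choose $n$ larger than all integers used so far, such that $\mathcal T_n$ is red and nonempty. Append the words of the tiles of $\mathcal T_n$ one at a time, as follows. The last window of the current word and the first window of the next word each contain one integer, and both integers are red. Join these two windows by a template from Lemma \ref{connect} whose windows all have type $(1,0)$. Replace the additional letters $\la$ by unused red vertices outside the tiles of $\mathcal T_n$. The word remains red.

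To finish the stage, use (F) to replace the stars that precede the last window, one at a time, by unused integers, keeping all windows red. No window added later contains any of these positions.

In the limit we obtain an infinite sequence of distinct integers whose windows are all red. This is a red copy of $\PP^{k,\ell}_\infty$. It contains the tiles of infinitely many $\mathcal T_n$, so its upper density is at least $1-1/C(s)$.
\end{proof}

\section{\normalsize Ramsey upper density of expansions}

Throughout this section $k\geq3$, and $G$ is a countable graph with maximum degree $\Delta$, no isolated vertices, and infinitely many vertices of degree at least two. Large independent sets of such vertices show that $s(G)\geq2(k-2)\geq2$. We assume that $G$ is planar or that all orbits of its automorphism group are infinite.

An injection $\varphi$ from a finite subset of $V(G^+)$ to $\N$ is a \emph{red placement} if, for every edge $e$ of $G^+$ that meets the domain, the image of the part of $e$ in the domain is red. A finite set $Z\subseteq\N$ is now called a \emph{red tile} if, for every finite $D\subseteq V(G^+)$, there is a red placement with image $Z$ whose domain avoids $D$. Blue placements and tiles are defined likewise. A single vertex is a tile of its own color, since it can be placed on a new vertex of any edge. Two lemmas are needed.

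\begin{lemma}\label{far}
For $1\leq s<s(G)$ there are integers $\alpha\geq1$ and $\beta\geq s\alpha$ such that, for every finite $D\subseteq V(G)$, some $N\subseteq V(G)\setminus D$ has $|N|=\alpha$ and $\sigma(N)=\beta$.
\end{lemma}

\begin{proof}
We treat the two assumptions on $G$ separately.

\smallskip
\noindent\textbf{Case 1.} All orbits are infinite.

Take a nonempty finite $N$ with $\sigma(N)\geq s|N|$. Neumann's lemma \cite{Neu} states that a group with only infinite orbits can move any finite set off any other finite set. Automorphisms preserve $\sigma$, so we are done.

\smallskip
\noindent\textbf{Case 2.} $G$ is planar.

Fix $s_1$ with $s<s_1<s(G)$, and $\eta>0$ with $k\Delta(\Delta+1)\eta<s_1-s$. By the theorem of Lipton and Tarjan \cite{LT}, there is $L$ such that every planar graph on $n$ vertices has a set of at most $\eta n$ vertices whose removal leaves components of order at most $L$. Given $D$, take a sufficiently large finite $N$ with $\sigma(N)\geq s_1|N|$. Apply the theorem to the graph induced on $N\cup I(N)$, which has at most $(\Delta+1)|N|$ vertices. Let $Z$ be the union of the resulting set and $D$. Delete $Z$ from this graph, and let $N_1,N_2,\ldots$ be the nonempty intersections of the components with $N$.

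Every edge that meets $N$ and avoids $Z$ meets some $N_i$. Every vertex of $I(N)$ that is outside $Z$ and has no neighbor in $Z$ lies in some $I(N_i)$. Therefore
\[
\sum_i\sigma(N_i)\geq\sigma(N)-k\Delta|Z|\geq s|N| .
\]
So some $N_i$ has $\sigma(N_i)\geq s|N_i|$. It avoids $D$ and has at most $L$ elements. There are only finitely many possible values of $(|N_i|,\sigma(N_i))$, so one of them works for all $D$.
\end{proof}

\begin{lemma}\label{efficient2}
For $1\leq s<s(G)$, the tiles of this section are $s$-efficient.
\end{lemma}

\begin{proof}
Fix $r\geq2$ such that infinitely many vertices of $G$ have degree $r$, and call these vertices \emph{centers}. Let $(X,Y)$ be homogeneous with both sides of size at least $k$. By symmetry, assume that the type $(1,1)$ is red.

Suppose that any $i$ vertices of $X$ and any $j\geq1$ vertices of $Y$ together form a red tile. Then the pair has red rate $p=\min(s,j/i)$, provided that $K\geq s+j$. Indeed, if $s\leq|Y'|\leq p(|X'|+1)$, then $X'\cup Y'$ contains $\lfloor(|Y'|-s)/j\rfloor$ disjoint such tiles that use the smallest elements of $Y'$. The same holds for blue. All tiles below have size bounded in terms of $k$, $G$ and $s$, so one $K$ serves for all pairs. Each placement below can be made to avoid any given finite set.

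\smallskip
\noindent\textbf{Case 1.} The type $(0,2)$ is red.

Put vertices of $Y$ on a center and on one new vertex of each edge at that center. This is a red placement using no vertex of $X$. So the pair has red rate $s$.

\smallskip
\noindent\textbf{Case 2.} For some $j$ with $1\leq j\leq k-2$, the type $(1,j)$ is red and $(1,j+1)$ is blue.

Put a vertex of $X$ on a center. In each of two edges at that center, put $j$ vertices of $Y$ on new vertices. The types that occur are $(1,j)$ and possibly $(1,0)$, so the pair has red rate $\min(s,2j)$.

For blue, take a single edge. Put a vertex of $X$ on one of its new vertices, and $j+1$ vertices of $Y$ on other vertices of that edge. Any other edge that meets the domain has type $(0,1)$. So the pair has blue rate $1/(j+1)$. Since $2j/(j+1)\geq1$, these rates are as required.

\smallskip
If neither case applies, then $(0,2)$ is blue and all the types $(1,j)$, $0\leq j\leq k-1$, are red. The red placement of Case 2 then gives red rate $\min(s,2(k-2))$. Two cases remain.

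\smallskip
\noindent\textbf{Case 3.} The type $(2,j)$ is blue for some $j$ with $0\leq j\leq k-2$.

Put a vertex of $X$ on a center. In each of the $r$ edges at that center, put one more vertex of $X$ on a new vertex, and put $j$ vertices of $Y$ on remaining vertices of the edge. These $r$ edges have type $(2,j)$. Any other edge that meets the domain has type $(0,1)$ or $(0,2)$. So this is a blue placement of $r+1$ vertices of $X$ and $jr$ vertices of $Y$. The pair therefore has blue rate $1/(k-2)$, which suffices.

\smallskip
\noindent\textbf{Case 4.} All the types $(1,j)$ and $(2,j)$ are red.

Take $N$ as in Lemma \ref{far}. Put $\alpha$ vertices of $X$ on $N$. Put $\beta$ vertices of $Y$ on $I(N)$ and on the new vertices of the edges meeting $N$. Every edge that meets the domain contains one or two vertices of $N$, so this is a red placement. Since $\beta\geq s\alpha$, the pair has red rate $s$.
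\end{proof}

\begin{theorem}\label{expansions}
Let $k\geq3$. Let $G$ be a countable graph of bounded degree with no isolated vertices and with infinitely many vertices of degree at least two. If $G$ is planar, or if all orbits of its automorphism group are infinite, then
\[
\rho(G^+)=1-\frac1{C(s(G))}.
\]
\end{theorem}

\begin{proof}
By the Note and the continuity of $C$, it is enough to prove that $\rho(G^+)\geq1-1/C(s)$ for every rational $s$ with $1\leq s<s(G)$. Lemmas \ref{cover} and \ref{efficient2} give families $\mathcal T_n$ as in the proof of Theorem \ref{paths}. We may assume that infinitely many of them are red.

We may also assume that there are infinitely many red vertices. Otherwise every large integer is a blue tile. In that case we replace $\mathcal T_n$, for large $n$, by the family of singletons in $[n^2]\setminus[n]$, and exchange the colors.

Enumerate $V(G^+)$, and extend a red placement in stages, starting from the empty one. At stage $i$, choose $n\geq i$ larger than all integers used so far, such that $\mathcal T_n$ is red. Place the tiles of $\mathcal T_n$ one at a time, each outside the union of the edges that meet the current domain. The result is still a red placement.

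Now let $v$ be the $i$th vertex of $G^+$. For each edge at $v$ that does not yet meet the domain, put an unused red vertex on one of its new vertices. If $v$ is still outside the domain, then every edge at $v$ has a nonempty red image of size less than $k$. By (F), we can map $v$ to an unused integer and keep all these images red.

The union of these placements is a red copy of $G^+$. It contains the tiles of infinitely many $\mathcal T_n$, so its upper density is at least $1-1/C(s)$.
\end{proof}

For example, $s(G)=(k-2)r+1/(r-1)$ for the infinite $r$-regular tree, and $s(G)=2n(k-2)+1$ for the lattice $\mathbb Z^n$. For $G=P_\infty$ we have $s(G)=2k-3$, which recovers the value for loose paths in Theorem \ref{paths}.

\end{document}
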